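\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{maintheorem}[definition]{Main Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{result}[definition]{Result}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathbb{C}^2}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Dsc}{\mathbb{D}}
\newcommand{\levi}{\mathfrak{L}}
\newcommand{\exc}{\mathcal{E}}
\newcommand{\smoo}{\mathcal{C}}
\newcommand{\er}{\operatorname{Re}}

\begin{document}

\title[A short route to bumping]{A short route to bumping plurisubharmonic polynomials in $\CC$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bumping, plurisubharmonic polynomial, weighted-homogeneous function, semialgebraic set}
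\subjclass[2020]{Primary 32T25, 32U05; Secondary 14P10}

\begin{abstract}
Bharali and Stens{\o}nes showed that a weighted-homogeneous plurisubharmonic polynomial on $\CC$ can
be bumped, away from finitely many exceptional curves, if its Levi-degeneracy set has one of two
properties. We give short, self-contained proofs of both of their theorems. A minimal-counterexample
argument on the set of Levi-null vectors replaces the local estimates, the patching and the appeal to
Noell's construction, and it makes their separation hypothesis unnecessary. As a complement, we show
that the two cases, in the form proved here, cover every such polynomial.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

To bump a pseudoconvex domain at a boundary point is to push the boundary outwards near that point,
keeping the point fixed and the domain pseudoconvex. In $\CC$, this is a step in the construction of
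peak functions by Bedford--Forn{\ae}ss \cite{BF} and Forn{\ae}ss--Sibony \cite{FS}. In general, a domain of
finite type is modelled on $\{\er w+P(z)<0\}$, where $P$ is a weighted-homogeneous plurisubharmonic
polynomial, and one meets the following problem:
\begin{itemize}
\item[$(*)$] Find a function $G\geq 0$, with the same homogeneity as $P$ and with as few zeros as possible,
such that $P-G$ is plurisubharmonic.
\end{itemize}
If $P$ is harmonic along no complex curve, then $G$ can be taken positive away from the origin. This is due to
Noell \cite{N} for equal weights, and to Yu \cite{Y} and Diederich--Herbort \cite{DH} for general weights.

Bharali and Stens{\o}nes \cite{BS} solved $(*)$ for two classes of polynomials on $\CC$ that are allowed to be
harmonic along curves. The classes are defined by Properties~(A) and~(B), which are recalled in
Section~\ref{S:results}. To illustrate them, take the polynomial of Kohn--Nirenberg type
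\[
U_0(\xi):=|\xi|^8+\tfrac{16}{7}|\xi|^2\er\xi^6,\qquad
(U_0)_{\xi\bar\xi}=16\,(|\xi|^6+\er\xi^6).
\]

\noindent\emph{Example 1:} $U_0(z_1)+|z_2|^2(|z_1|^2+|z_2|^2)^3$. The Levi form degenerates only on six real rays in
$\{z_2=0\}$, and Property~(A) holds.

\smallskip
\noindent\emph{Example 2:} $U_0(z_1)$. This is constant on the level curves of $z_1$, and Property~(B) holds.

\smallskip
\noindent\emph{Example 3:} $U_0(z_1z_2)+|z_1z_2^7|^2$. This has neither property, but Main Theorem~\ref{MT:A}
below applies to it.
\smallskip

Under Property~(A), the proof in \cite{BS} first makes the weights equal by a branched covering. It then bumps $P$ in a
cone about each exceptional line, and treats the remaining degenerate points by a localised version of
Noell's construction. Finally it patches the pieces together and descends equivariantly. Bharali \cite{B} refined this
scheme so as to control the order of vanishing of $G$. Under Property~(B), the key fact is a factorisation
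$P=U\circ F$, of which Simon \cite{S2} has given an algebraic proof for equal weights.

Our main purpose is to replace the first of these arguments. We build $G$ by one global formula, applied
finitely many times, with no covering, no cones and no cut-off functions. No earlier bumping result is used:
we rely only on textbook facts about semialgebraic sets and subharmonic functions, and on the Frobenius theorem.
Under Property~(B) we give a condensed, weighted form of Simon's argument. It is followed by the one-variable
bumping of \cite[Lemma~2.4]{FS}, of which we prove the easy case that is needed.

Some of the ideas have a longer history. That a real-analytic set without complex curves can be
exhausted by successive Levi-form tests goes back to Diederich--Forn{\ae}ss \cite{DF}. Convexity is gained from
defining functions and their squares in the work of Catlin \cite{C} and Noell \cite{N}, and a descent through sets of
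Levi-null vectors underlies the Levi core of Dall'Ara--Mongodi \cite{DM}. What we add is Lemma~\ref{L:extend},
which carries out such a descent globally, homogeneously and without compactness.

\section{Statement of results}\label{S:results}

Fix positive integers $m_1,m_2$. Put $K:=\operatorname{lcm}(m_1,m_2)$, $a:=K/m_1$, $b:=K/m_2$, and
\[
\lambda\cdot z:=(\lambda^a z_1,\lambda^b z_2),\qquad \lambda\in\C,\ z\in\CC.
\]
A function $f$ on $\CC$ is \emph{homogeneous of degree $d$} if $f(t\cdot z)=t^df(z)$ for all $t>0$. In the
language of \cite{BS}, such an $f$ has weight $d/K$, and ``$(m_1,m_2)$-homogeneous'' means degree $K$. We write
\[
\partial f(z;v):=\sum_j f_{z_j}(z)v_j,\qquad \levi f(z;v):=\sum_{j,l}f_{z_j\bar z_l}(z)v_j\bar v_l .
\]
If $f$ has degree $d$, both expressions are multiplied by $t^d$ under $(z,v)\mapsto(t\cdot z,t\cdot v)$.

\emph{Throughout, $P\not\equiv0$ is a real plurisubharmonic polynomial on $\CC$, homogeneous of degree $K$ and
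without pluriharmonic terms.} Since $a$ and $b$ are coprime, the orbits $\C\cdot z$, $z\neq0$, are the curves
$\{z_1^b=\zeta z_2^a\}$, $\zeta\in\C$, together with $\{z_2=0\}$. Define
\begin{align*}
\exc(P)&:=\text{the set of those orbits along which $P$ is harmonic},\\
E&:=\{0\}\cup\textstyle\bigcup_{C\in\exc(P)}C,\qquad \Omega:=\CC\setminus E,\\
\omega(P)&:=\{z:\levi P(z;v)=0\text{ for some }v\neq0\}.
\end{align*}
Complex curves in the hypotheses below are local; they need not be closed. The two hypotheses of \cite{BS} are:
\begin{itemize}
\item[] \textbf{Property (A):} $\omega(P)\setminus E$ contains no complex curve, and is separated from $E$ by a closed
dilation-invariant set.
\item[] \textbf{Property (B):} $P$ is harmonic along the smooth part of every level curve of some non-constant
entire function $\mathcal H$.
\end{itemize}
We make no use of separation. A curve along which $P$ is harmonic lies in $\omega(P)$, so the first clause of
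Property~(A) already implies
\begin{itemize}
\item[] \textbf{Property (A$'$):} $P$ is harmonic along no complex curve in $\Omega$.
\end{itemize}

\begin{maintheorem}\label{MT:A}
Suppose that $P$ has Property~\textup{(A)}, or merely Property~\textup{(A$'$)}. Then:
\begin{enumerate}
\item[1)] $\exc(P)$ is finite.
\item[2)] There are $\delta_0>0$ and a continuous function $G\geq0$ on $\CC$, homogeneous of degree $K$ and of class
$\smoo^\infty$ on $\CC\setminus\{0\}$, such that
\begin{enumerate}
\item[(a)] $G^{-1}\{0\}=E$;
\item[(b)] for $0<\delta\leq\delta_0$, the function $P-\delta G$ is plurisubharmonic on $\CC$ and strictly
plurisubharmonic on $\CC\setminus E$.
\end{enumerate}
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{MT:B}
Suppose that $P$ has Property~\textup{(B)}. Then:
\begin{enumerate}
\item[1)] $P=U\circ F$, where for some integer $\nu\geq1$, $U$ is a subharmonic polynomial on $\C$, homogeneous of
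degree $2\nu$, and $F$ is a holomorphic polynomial, homogeneous of degree $K/2\nu$.
\item[2)] There is a function $G\geq0$ in $\smoo^2(\CC)\cap\smoo^\infty(\CC\setminus E)$, homogeneous of degree $K$, such that
\begin{enumerate}
\item[(a)] $G^{-1}\{0\}=E$;
\item[(b)] $P-\delta G$ is plurisubharmonic on $\CC$ for $0<\delta\leq1$.
\end{enumerate}
\end{enumerate}
\end{maintheorem}

\begin{remark}[on smoothness]\label{R:smooth}
In \cite{BS} the function $G$ is simply called $\smoo^\infty$-smooth. This has to be read as above, because the literal
statement is false. Indeed, a homogeneous $G$ that is $\smoo^\infty$ at $0$ is a polynomial. In Example~1 or~2,
$g(\xi):=G(\xi,0)=\sum c_j\xi^j\bar\xi^{8-j}$ would be positive for $\xi\neq0$, so that $|c_7|<c_4$. The mean of
$g_{\xi\bar\xi}$ over the six roots of $\xi^6=-1$ is then $16c_4-14\er c_7>0$, while $(U_0)_{\xi\bar\xi}$ vanishes at these
roots. So $U_0-\delta g$ is subharmonic for no $\delta>0$.

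In Example~2, even smoothness on $\CC\setminus\{0\}$ is impossible. There $G(z_1,\cdot)$ is non-negative and
superharmonic, hence constant, and smoothness at $(0,1)$ again forces $G$ to be a polynomial. In
Main Theorem~\ref{MT:A}, homogeneity automatically gives $G\in\smoo^{m-1}(\CC)$ with $m=\min(m_1,m_2)$.
\end{remark}

The proof of Main Theorem~\ref{MT:A} has three steps.
\begin{itemize}
\item \emph{Step 1:} The circular mean of $P$ vanishes exactly on $E$. It shows that $\exc(P)$ is finite, and it provides a
weight $W$ that is flat along $E\setminus\{0\}$.
\item \emph{Step 2:} We find $u>0$ such that $\levi(Wu)<0$ on the null vectors of $\levi P$ over $\Omega$. A minimal
algebraic set of null vectors on which this cannot be arranged would produce a curve excluded by Property~(A$'$).
\item \emph{Step 3:} For $G=Wu$, the flatness of $W$ gives $\levi G<C\,\levi P$ over $\Omega$.
\end{itemize}

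The next theorem is not used in proving the Main Theorems. It shows that together they leave no case out.

\begin{theorem}\label{T:dich}
If $P$ does not have Property~\textup{(A$'$)}, then it has Property~\textup{(B)}. Consequently, for every $P$ there is a
continuous $G\geq0$, homogeneous of degree $K$ and smooth off $E$, such that $G^{-1}\{0\}=E$ and $P-G$ is
plurisubharmonic.
\end{theorem}

This includes the case in which the Levi determinant of $P$ vanishes identically, for which Simon \cite{S1} noted that no
bumping result was known. We point out that the function $G$ of Main Theorem~\ref{MT:A} vanishes to infinite
order along $E\setminus\{0\}$. The Main Theorems of \cite{BS} assert no lower bound near $E$, and we prove none; for such bounds
under Property~(A), see \cite{B}.

\section{Some technical propositions}\label{S:tech}

We begin with the exceptional curves.

\begin{lemma}\label{L:zeros}
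Let $c\not\equiv0$ be a real polynomial on $\C$ and let $\kappa>0$. If $c(\zeta)|\lambda|^\kappa$ is plurisubharmonic on
$\{(\zeta,\lambda):\lambda\neq0\}$, then $c$ has finitely many zeros.
\end{lemma}

\begin{proof}
Substitute $\lambda=e^{2\eta/\kappa}$. The complex Hessian of $c(\zeta)e^{\eta+\bar\eta}$ is semi-definite, so $c\geq0$ and
$c\,c_{\zeta\bar\zeta}\geq|c_\zeta|^2$. Thus $\log c$ is subharmonic, and the polar set $c^{-1}\{0\}$ contains no arc. A
real-algebraic set that contains no arc is finite.
\end{proof}

Define
\[
A(z):=\frac1{2\pi}\int_0^{2\pi}P(e^{i\theta}\cdot z)\,d\theta .
\]
This is a plurisubharmonic polynomial, and $A(\lambda\cdot z)=|\lambda|^KA(z)$.

\begin{proposition}\label{P:finite}
We have $A\geq0$ and $A^{-1}\{0\}=E=\{z:P(\lambda\cdot z)=0\text{ for all }\lambda\}$. The set $\exc(P)$ is finite.
\end{proposition}

\begin{proof}
For fixed $z$, the polynomial $p(\lambda):=P(\lambda\cdot z)$ is subharmonic and has no harmonic terms. By Green's formula,
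$2\pi KA(z)=\int_{|\lambda|<1}\Delta p$. So $A(z)\geq0$, with equality exactly when $p$ is harmonic, that is, when $p\equiv0$.
In particular $A\not\equiv0$. Lemma~\ref{L:zeros} applies to $c(\zeta):=A(\zeta,1)$, because
$c(\zeta)|\lambda|^K=A(\lambda\cdot(\zeta,1))$. Every orbit other than $\{z_2=0\}$ contains a point $(\zeta,1)$, so $\exc(P)$ is finite.
\end{proof}

Next we recall what we need about semialgebraic sets. Projections of semialgebraic sets are semialgebraic. A \emph{Nash
function} is a $\smoo^\infty$ semialgebraic function on an open set; sums, products, partial derivatives, and quotients with
nowhere-vanishing denominator of Nash functions are Nash. We also use two further facts.

\begin{result}[\cite{BCR}, Proposition 2.6.2 and \S\S 2.8, 3.3]\label{R:sa}\mbox{}
\begin{enumerate}
\item[(a)] A continuous semialgebraic function on a closed semialgebraic subset of $\RR^n$ is bounded by $c(1+|x|^2)^p$ for
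some $c$ and $p$.
\item[(b)] A non-empty semialgebraic set $Y\subset\RR^n$ has a point near which it is a real-analytic submanifold, with
$T_yY=\bigcap_g\ker dg(y)$, where $g$ runs over the polynomials vanishing on $Y$.
\end{enumerate}
\end{result}

\noindent In (b) one takes a non-singular point of the Zariski closure of $Y$ that is interior to $Y$ relative to that closure. Such a
point exists because the closure has the same dimension as $Y$ and its singular set has smaller dimension.

On $\Omega$, define
\[
r:=(|z_1|^{2b}+|z_2|^{2a})^{1/(2ab)},\qquad \tau:=1+r^K/A,\qquad W:=r^Ke^{-\tau}.
\]
These are homogeneous of degrees $1$, $0$ and $K$, and $r$ and $\tau$ are Nash. If $u$ is Nash on $\Omega$, then every partial
derivative of $Wu$ is $W$ times a Nash function. By homogeneity, Levi forms need only be tested on
\[
\Sigma:=\{(z,v)\in\Omega\times\CC: r(z)=1,\ |v|=1\}.
\]
The following lemma stands in for the compactness that $\Sigma$ may lack.

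\begin{lemma}\label{L:absorb}
Let $X\subset\Sigma$ be semialgebraic and closed in $\Sigma$, and let $p,q$ be continuous semialgebraic functions on $X$.
\begin{enumerate}
\item[(a)] For some integer $M\geq1$ we have $|p|<M\tau^M$ on $X$.
\item[(b)] If $q\geq0$, and $p<0$ wherever $q=0$, then for some integer $M\geq1$ we have $p<M\tau^Mq$ on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\tau\to\infty$ at the points of $E\setminus\{0\}$, the set $\{(z,v,\tau(z)):(z,v)\in X\}$ is closed in $\RR^9$. So (a) follows from
Result~\ref{R:sa}(a). For (b), apply (a) to the function equal to $\max(p,0)/q$ where $q>0$ and to $0$ where $q=0$. It is
continuous because it vanishes near each zero of $q$.
\end{proof}

Call $X\subset\Sigma$ \emph{algebraic} if it is the zero set in $\Sigma$ of real polynomials in $(z,v)$ and their conjugates. Call $X$
\emph{good} if there is a positive Nash function $u$ on $\Omega$, homogeneous of degree $0$, such that
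\[
\levi(Wu)<0\quad\text{on }X.
\]
The empty set is good. The next lemma is the only construction that we need.

\begin{lemma}\label{L:extend}
Let $X\subset\Sigma$ be algebraic, and let $f$ be a real homogeneous polynomial on $\CC$ such that
\[
f=0,\qquad\partial f=0,\qquad\levi f\geq0\qquad\text{at every }(z,v)\in X.
\]
If $X':=X\cap\{\levi f=0\}$ is good, then $X$ is good.
\end{lemma}

\begin{proof}
For every smooth real function $\chi$, the product rule gives
\begin{equation}\label{E:product}
\levi(\chi f)=\chi\,\levi f\quad\text{on }X.
\end{equation}
Let $u$ witness that $X'$ is good. Lemma~\ref{L:absorb}(b), with $p=\levi(Wu)/W$ and $q=u\,\levi f$, gives an $M$ such that
$\levi(Wu)<M\tau^MWu\,\levi f$ on $X$. Let $d$ be the degree of $f$, and put
\[
\phi:=M\tau^Mr^{-d}f,\qquad \widetilde u:=\frac{u}{1+\phi+\phi^2}.
\]
Then $\widetilde u$ is positive, Nash and homogeneous of degree $0$. Moreover $W\widetilde u=Wu-\chi f$, where
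\[
\chi:=M\tau^Mr^{-d}\,Wu\,\frac{1+\phi}{1+\phi+\phi^2}.
\]
On $X$ we have $r=1$ and $\phi=0$. Hence, by \eqref{E:product},
\[
\levi(W\widetilde u)=\levi(Wu)-M\tau^MWu\,\levi f<0\quad\text{on }X.\qedhere
\]
\end{proof}

\begin{proposition}\label{P:good}
If $P$ has Property~\textup{(A$'$)}, then $N:=\{(z,v)\in\Sigma:\levi P(z;v)=0\}$ is good.
\end{proposition}

\begin{proof}
Suppose not. By Hilbert's basis theorem there is a minimal algebraic set $X\subset N$ that is not good, and $X\neq\emptyset$. By
minimality, \emph{every $f$ satisfying the three displayed conditions of Lemma~\ref{L:extend} has $\levi f=0$ on $X$}. Let
\[
Y:=\{t\cdot z: t>0,\ (z,v)\in X\}\subset\Omega,
\]
and let $I$ be the ideal of real polynomials vanishing on this semialgebraic set. Since $Y$ is invariant under dilations, $I$ is
spanned by its homogeneous elements. Let $g$ be one of them. We test two choices of $f$.

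First take $f=g^2$. On $X$ we have $f=\partial f=0$ and $\levi f=2|\partial g|^2$. Therefore $\partial g=0$ on $X$.

Next let $T:=(g_{z_2},-g_{z_1})$ and $\ell(z):=\levi g(z;T(z))$. This is a real homogeneous polynomial; it is the Levi form of the
level sets of $g$. Take $f=\ell g$. On $X$ we have $f=\partial f=0$ and $\levi f=\ell\,\levi g$. If $(z,v)\in X$, then
$\partial g(z;v)=0$ implies that $T(z)=cv$ for some $c\in\C$. So
\[
\ell(z)=|c|^2\levi g(z;v),\qquad \levi f(z;v)=|c|^2\big(\levi g(z;v)\big)^2\geq0 .
\]
Therefore $\levi f=0$ on $X$, which forces $\ell(z)=0$. By homogeneity, $\ell=0$ on $Y$.

Now work near a point of $Y$ given by Result~\ref{R:sa}(b). By the first test and homogeneity, each tangent space $T_zY$
contains a complex line $\C v$ with $\levi P(z;v)=0$. Let $k$ be the real dimension of $Y$ there. We have three cases.
\begin{itemize}
\item $k=2$. Then $T_zY=\C v$, so $Y$ is a complex curve along which $P$ is harmonic.
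\item $k=3$. Then $Y$ is locally $\{g=0\}$ for a homogeneous $g\in I$ with $dg\neq0$. By the second test, $Y$ is Levi-flat. Its
leaves are tangent to the lines $\C v$, so $P$ is harmonic along them.
\item $k=4$. Since $P$ is not pluriharmonic, $\levi P$ has rank exactly one on an open subset of $Y$. Its null lines form the
kernel of the closed $2$-form $i\partial\bar\partial P$, and are therefore integrable. The leaves are complex curves along which $P$ is
harmonic.
\end{itemize}
Each case contradicts Property~(A$'$).
\end{proof}

\section{Proofs of the Main Theorems}\label{S:main}

\begin{proof}[\textbf{The proof of Main Theorem~\ref{MT:A}}]
Part (1) is contained in Proposition~\ref{P:finite}. Let $u$ witness that $N$ is good, and put $G:=Wu$ on $\Omega$ and $G:=0$ on
$E$. Then $G$ is homogeneous of degree $K$ and positive exactly on $\Omega$.

On $\Omega$, each partial derivative of $G$, including $G$ itself, is $e^{-\tau}$ times a homogeneous Nash function. By
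Lemma~\ref{L:absorb}(a), near any point of $E\setminus\{0\}$ it is $O(\tau^Me^{-\tau})$ for some $M$. It is thus $O(A^2)$, and so
$O(\operatorname{dist}(\cdot,E)^2)$. Hence $G\in\smoo^\infty(\CC\setminus\{0\})$, and $G$ is continuous at $0$ by homogeneity.

Apply Lemma~\ref{L:absorb}(b) on $X=\Sigma$, with $p=\levi G/W$ and $q=\levi P$. It gives
\[
\levi G<M\tau^Me^{-\tau}\,\levi P\leq C\,\levi P\quad\text{on }\Sigma,\qquad C:=\sup_{x\geq1}Mx^Me^{-x}.
\]
So for $0<\delta\leq\delta_0:=1/C$, the function $P-\delta G$ is strictly plurisubharmonic on $\Omega$. As $\Omega$ is dense, it is
plurisubharmonic on $\CC\setminus\{0\}$. Being continuous at $0$, it is plurisubharmonic on $\CC$.
\end{proof}

\begin{proof}[\textbf{The proof of Main Theorem~\ref{MT:B}}]
\emph{Part} (1). Let $L:=\mathcal H_{z_2}\partial_{z_1}-\mathcal H_{z_1}\partial_{z_2}$. Property~(B) says that $\levi P(z;L)=0$. Since $\levi P$ is
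semi-definite, $L(P_{\bar z_j})=0$ for $j=1,2$; that is, $LP$ is holomorphic. Write
\[
P=\sum_{\beta\neq0}f_\beta(z)\,\bar z^\beta ,
\]
where each non-zero $f_\beta$ is a holomorphic polynomial, homogeneous of positive degree. As
$LP=\sum_{\beta\neq0}(Lf_\beta)\bar z^\beta$ is holomorphic, every $Lf_\beta$ vanishes. Hence $df_\beta\wedge df_\gamma=0$ for all $\beta,\gamma$.

Write one non-zero $f_\gamma$ as a power of a polynomial $F$ whose irreducible factors have multiplicities with greatest common
divisor $1$. Then $F$ is homogeneous, of degree $k$ say. Let $f_\beta\neq0$ have degree $n$. Contracting $df_\beta\wedge dF=0$ with
$az_1\partial_{z_1}+bz_2\partial_{z_2}$ gives $nf_\beta\,dF=kF\,df_\beta$, so $f_\beta^k/F^n$ is constant. By unique factorisation, $k$ divides $n$ and
$f_\beta$ is a constant multiple of $F^{n/k}$.

Thus $P=\sum_{j\geq1}F^j\,\overline{g_j}$ with holomorphic polynomials $g_j$. Since $P$ is real, polarisation gives
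\[
\sum_j g_j(z)\,\overline{F(w)^j}=\sum_jF(z)^j\,\overline{g_j(w)}\qquad(z,w\in\CC).
\]
The powers of $F$ are linearly independent, so each $g_j$ is a linear combination of them. Hence $P=U\circ F$ for a real polynomial
$U\not\equiv0$ without harmonic terms. The identity
\[
P(\lambda\cdot z)=U(\lambda^kF(z))
\]
shows that $U$ is subharmonic and homogeneous of degree $K/k$. With Proposition~\ref{P:finite}, it also shows that $E=F^{-1}\{0\}$ and
that $U$ has positive mean on the unit circle. So $K/k$ is an even integer $2\nu$.

\smallskip
\emph{Part} (2). In polar coordinates $\xi=\rho e^{i\theta}$ we have $\Delta U=\rho^{2\nu-2}\gamma(\theta)$, where $\gamma\geq0$ is a non-zero
trigonometric polynomial. Choose a smooth $h>0$ on the circle that equals $\cos(2\nu(\theta-\theta_j))$ near each of the finitely many
zeros $\theta_j$ of $\gamma$; take $h=1$ if there are none. Then $h''+4\nu^2h$ vanishes near these zeros, so
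$\varepsilon(h''+4\nu^2h)\leq\gamma$ for some $\varepsilon>0$. This says that
\[
H(\xi):=\varepsilon\rho^{2\nu}h(\theta)\quad\text{satisfies}\quad\Delta H\leq\Delta U .
\]
The function $H$ is positive and smooth off $0$. It is $\smoo^2$ on $\C$: for $\nu\geq2$ by homogeneity, and for $\nu=1$ because $\gamma$ is
then constant and $H=\varepsilon|\xi|^2$. So $U-\delta H$ is subharmonic for $0<\delta\leq1$, and $G:=H\circ F$ has all the required
properties.
\end{proof}

\section{The proof of Theorem~\ref{T:dich}}\label{S:dich}

Let $\varphi:\Dsc\to\Omega$ be a holomorphic embedding of the unit disc such that $P\circ\varphi$ is harmonic, and let $w:=\varphi(0)$. We write
$Q(z,\bar z')$ for the polarisation of a polynomial $Q$.

\smallskip
\noindent\textbf{Step I.} \emph{The disc lies in an algebraic curve.}

Since $\levi P$ is semi-definite and vanishes on $\varphi'$, each $P_{\bar z_j}\circ\varphi$ is antiholomorphic. By polarisation, the two holomorphic
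polynomials $z\mapsto P_{\bar z_j}(z,\bar w)$ are constant on $\varphi(\Dsc)$. They are not both constant on $\CC$. Indeed, write
$P(\lambda\cdot w)=\sum_{0<j<K}p_j\lambda^j\bar\lambda^{K-j}$, where some $p_j\neq0$ because $w\notin E$. Then
\[
a\bar w_1P_{\bar z_1}(\lambda\cdot w,\bar w)+b\bar w_2P_{\bar z_2}(\lambda\cdot w,\bar w)=\sum_{0<j<K}(K-j)p_j\lambda^j
\]
is non-constant. So $\varphi(\Dsc)$ lies in an irreducible algebraic curve $V$. By real-analyticity, $P$ is harmonic on the normalisation
$\widetilde V$ of $V$, which is a compact Riemann surface with finitely many punctures.

\smallskip
\noindent\textbf{Step II.} \emph{$P$ is harmonic along $\lambda\cdot V$ for every $\lambda\neq0$.}

Near a puncture, $V$ is parametrised by a holomorphic map $\psi$ on $\{|\zeta|>R\}$ with a pole at $\infty$. Consider the plurisubharmonic
function
\[
\mu(\lambda,\zeta):=\frac1{2\pi}\int_0^{2\pi}P\big(\lambda\cdot\psi(e^{i\theta}\zeta)\big)\,d\theta
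=\sum_{n=-\infty}^{n_0}c_n(\lambda)|\zeta|^{2n},
\]
where the $c_n$ are real polynomials. For real $\lambda>0$, the function $\mu(\lambda,\cdot)=\lambda^K\mu(1,\cdot)$ is harmonic. So each $c_n$ with $n\neq0$
vanishes on the positive real axis. Suppose that $c_n\not\equiv0$ for some $n>0$, and take the largest such $n$. Then
\[
c_n(\lambda)|\zeta|^{2n}=\lim_{t\to\infty}t^{-2n}\mu(\lambda,t\zeta)
\]
is plurisubharmonic for $\zeta\neq0$, which contradicts Lemma~\ref{L:zeros}. Hence $c_n\equiv0$ for all $n>0$, and so
$\rho\,\partial_\rho\mu(\lambda,\rho)\to0$ as $\rho\to\infty$. This holds at every puncture. By Green's formula, the Laplacian of the subharmonic
function $z\mapsto P(\lambda\cdot z)$ has total mass zero on $\widetilde V$. So this function is harmonic.

\smallskip
\noindent\textbf{Step III.} \emph{The curves $\lambda\cdot V$ lie in level sets of a polynomial.}

Averaging over $|\lambda|=1$, we see that $A\geq0$ is harmonic on $\widetilde V$. It is therefore constant there, by Liouville's theorem. By
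polarisation, the holomorphic polynomial $\mathcal H(z):=A(z,\bar w)$ equals $A(w)>0$ on $\varphi(\Dsc)$. Also
$\mathcal H(\lambda\cdot z)=\lambda^{K/2}\mathcal H(z)$. So $\mathcal H$ is non-constant, the discs $\lambda\cdot\varphi(\Dsc)$ lie in its level sets, and the orbit
of $w$ is transverse to $\varphi(\Dsc)$ at $w$. These discs thus fill a neighbourhood of $w$, and there Step~II gives
\[
\levi P\big(z;(\mathcal H_{z_2},-\mathcal H_{z_1})\big)=0 .
\]
The left-hand side is a polynomial, so it vanishes on $\CC$. This is Property~(B). The last assertion of the theorem now follows from
the two Main Theorems. \qed

\end{document}
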